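\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\TW}{\mathrm{TW}}
\newcommand{\ep}{\varepsilon}

\title{Thermal rounding of the mean-field depinning transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the McKean--Vlasov diffusion which describes, in Fisher's mean-field theory, an elastic medium pulled by a force $F$ through a smooth random potential at temperature $T$. We prove the two laws predicted for its velocity in the 1980s. At $T=0$ it vanishes at the threshold $F_c$ like $(F-F_c)^{3/2}$, and at low temperature it behaves like $T\,\cB((F-F_c)/T^{2/3})$. We also identify the function $\cB$, in terms of the means of the Tracy--Widom laws of all parameters $\beta>0$, and we obtain the Arrhenius law just below the threshold. The disorder is stationary, bounded and uniformly non-degenerate. The proof couples the nonlinear process with a particle dragged at constant speed, and then couples this particle, at each of its jumps, with two Riccati diffusions.
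\end{abstract}

\section{Introduction and main result}

\subsection{Motivations}

An elastic medium in a disordered substrate, such as a charge-density wave in a crystal with impurities, does not move under a small force. At zero temperature it starts to slide only when the force $F$ exceeds a threshold $F_c$. Fisher \cite{F83,F85} proposed to view this \emph{depinning} as a critical phenomenon, and he studied the infinite-range model
\[
\dd X^i_t=\Big(F+\frac1n\sum_{k=1}^n X^k_t-X^i_t-\varphi_i(X^i_t)\Big)\dd t+\sqrt{2T}\,\dd W^i_t\,,\qquad 1\leqslant i\leqslant n\,.
\]
Here the $\varphi_i$ are independent random pinning forces and the $W^i$ are independent Brownian motions. As $n\to\infty$, each particle follows the nonlinear equation
\begin{equation}\label{eq:MV}
\dd X_t=\big(F+\E X_t-X_t-\varphi(X_t)\big)\dd t+\sqrt{2T}\,\dd W_t\,,
\end{equation}
in which the expectation bears on both the disorder and the noise.

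For smooth and strong pinning, Fisher made two predictions on the velocity $V(F,T)$. The first is that $V(F,0)$ is of order $(F-F_c)^{3/2}$ just above the threshold. The second concerns the way in which the noise smooths out this singularity:
\begin{equation}\label{eq:Fisher}
V(F,T)\simeq T\,\cB\Big(\frac{F-F_c}{T^{2/3}}\Big)
\end{equation}
for some function $\cB$. This is called \emph{thermal rounding}. Middleton \cite{M92b} proposed a similar scaling form in finite dimension, where both the exponents and the form itself are still debated \cite{BKG,PIKJ,KJ}. The mean-field law \eqref{eq:Fisher} is the starting point of this discussion. To our knowledge it has not been proved, and $\cB$ has not been identified.

There are two difficulties. First, in the window \eqref{eq:Fisher} the relevant energy barriers are of order $T$, so that neither Kramers' law nor a perturbation of the deterministic motion applies. Second, we look for an effect of order $T^{2/3}$ on the mean position, while each particle fluctuates on the larger scale $T^{1/2}$.

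\subsection{Framework and strategy}

Let $W$ be a two-sided Brownian motion, $N=\sqrt{2T}\,W$ and $P(x)=x+\varphi(x)$. Given a continuous function $w$, we say that $Y$ is \emph{dragged by $w$} if
\begin{equation}\label{eq:drag}
\dd Y_t=\big(w_t-P(Y_t)\big)\dd t+\dd N_t\,.
\end{equation}
Thus $X$ is dragged by $F+\E X_t$. Following Fisher, we prescribe $w_t=vt$ and compute the force $\cF(v,T)=\E[vt-Y_t]$ which is needed to keep up the speed $v$.

If $v$ and $T$ are small, $Y$ stays near the first equilibrium that it meets. This equilibrium is $S(vt)$, where
\[
S(w)=\min\{x:\ P(x)\geqslant w\}\,,\qquad M(x)=\sup_{y\leqslant x}P(y)\,.
\]
The jumps of $S$ correspond to the connected components $(y_j,z_j)$ of $\{P<M\}$, which we call \emph{gaps}. We set
\[
w_j=P(y_j)=P(z_j)\,,\qquad J_j=z_j-y_j\,,\qquad a_j=-P''(y_j)/2\,.
\]
When $w$ passes $w_j$, the equilibrium disappears in a fold at $y_j$ and the particle jumps by $J_j$. The finite speed delays this jump and the noise advances it.

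We will show that, between jumps, the fluctuations cancel in the time average. Near a jump, we enclose $Y$ between two Riccati diffusions with the same noise. Their explosion times are distributed like the ground state of a random Schr\"odinger operator, which gives the mean delay.

\subsection{Assumptions and main results}

The conditions \textbf{(A)} on the disorder are the following. The constants $A\geqslant1$ and $c_0>0$ are deterministic, and the inequalities hold almost surely.
\begin{itemize}
\item[\textbf{(A1)}] The process $(\varphi(x))_{x\in\R}$ is stationary, independent of $W$ and of class $\mathcal C^3$. It is bounded by $A$, and so are its first three derivatives.
\item[\textbf{(A2)}] For $x\in(y_j,z_j)$, $\ w_j-P(x)\geqslant c_0\min\big((x-y_j)^2,\,z_j-x\big)$.
\item[\textbf{(A3)}] If $P(x)=M(x)$, then $P'(x)\geqslant c_0\min\big(1,\,\inf_j|x-y_j|\big)$.
\end{itemize}
The last two say that the folds are quadratic and that the other equilibria visited by $S$ are non-degenerate. No ergodicity is required. The pinning is called \emph{strong} if gaps exist with positive probability.

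Under \textbf{(A1)}, the coefficients of \eqref{eq:MV} are Lipschitz continuous, so there is a unique solution for each integrable $X_0$ independent of $(W_t)_{t\geqslant0}$. We first check that it has a velocity.

\begin{prop}\label{prop:V}
Assume \textbf{\upshape(A1)} and let $T\geqslant0$. For each $v\in\R$ there is a process $(Y_t)_{t\in\R}$ dragged by $vt$ such that the law of $Y_t-vt$ does not depend on $t$. The function $\cF(v,T)=-\E Y_0$ is strictly increasing in $v$, and $|\cF(v,T)-v|\leqslant A$. Every solution of \eqref{eq:MV} satisfies
\[
\frac{\E X_t}{t}\ \underset{t\to\infty}\longrightarrow\ V(F,T):=\sup\{v:\ \cF(v,T)<F\}\,.
\]
\end{prop}

The process $Y$ is constructed in Section~\ref{sec:velocity}. Next, let $b$ be a Brownian motion. For $u>0$ and $\theta\geqslant0$, set
\[
\Lambda(u,\theta)=\inf\Big\{\int_0^\infty\big(f'^2+uxf^2\big)\dd x+\sqrt{2\theta}\int_0^\infty f^2\dd b\ :\ f\in \mathcal C_c^\infty(0,\infty),\ \|f\|_2=1\Big\}
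\]
and $\cE(u,\theta)=\E\Lambda(u,\theta)$. A change of variable gives
\begin{equation}\label{eq:scaling}
\Lambda(\lambda^3u,\lambda^3\theta)\overset{\rm law}=\lambda^2\Lambda(u,\theta)\,,\qquad\lambda>0\,.
\end{equation}
By \cite{RRV}, $-\Lambda(1,2/\beta)$ has the Tracy--Widom law $\TW_\beta$. Moreover $\alpha:=\Lambda(1,0)=2.338\ldots$, where $-\alpha$ is the first zero of the Airy function.

For a quantity $g_j$ attached to each gap, write $\langle g\rangle=\E\sum_{w_j\in[0,1)}g_j$. Finally, let
\[
F_c=-\E S(0)\,,\qquad \Psi(v,T)=\big\langle J a^{-1/3}\,\cE(v,aT)\big\rangle\,.
\]
For $T>0$ this reads $\Psi(v,T)=-v^{2/3}\langle Ja^{-1/3}\,\E\,\TW_{2v/(aT)}\rangle$. Our main result is an expansion of the force which is uniform in the ratio $v/T$.

\begin{thm}\label{thm:main}
Under \textbf{\upshape(A)}, there exist $C,\ep_0>0$, depending only on $A$ and $c_0$, such that the following holds. If $v\in(0,1/2]$, $T\geqslant0$ and $\ep:=(v+T\log(1/v))^{1/3}\leqslant\ep_0$, then
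\[
|\cF(v,T)-F_c-\Psi(v,T)|\leqslant C\ep^{9/4}\,.
\]
\end{thm}

Inverting this expansion gives Fisher's predictions, with their constants.

\begin{thm}\label{thm:rounding}
Assume \textbf{\upshape(A)} and strong pinning. Set $\Gamma_\pm=\langle Ja^{\pm1/3}\rangle$.
\begin{enumerate}
\item $V(F,0)>0$ if and only if $F>F_c$. As $F\downarrow F_c$,
\[
V(F,0)=\Big(\frac{F-F_c}{\alpha\Gamma_-}\Big)^{3/2}\Big(1+O\big((F-F_c)^{1/8}\big)\Big)\,.
\]
\item The map $u\mapsto\Psi(u,1)$ is an increasing concave bijection from $(0,\infty)$ to $\R$. Denoting its inverse by $\cB$, for all $\lambda\in\R$,
\[
\frac{V(F_c+\lambda T^{2/3},T)}{T}\ \underset{T\to0}\longrightarrow\ \cB(\lambda)\,.
\]
\item If $F\uparrow F_c$ and $T\downarrow0$ with $(F_c-F)/T^{2/3}\to\infty$, then
\[
\log\frac{T}{V(F,T)}\sim\frac{4}{3T}\Big(\frac{F_c-F}{\Gamma_+}\Big)^{3/2}\,.
\]
\end{enumerate}
\end{thm}

\paragraph{Related works} The exponents above, and the reduction to a dragged particle, are due to Fisher \cite{F83,F85}. A discrete mean-field model was solved at zero temperature in \cite{VD}. The mathematical works on depinning that we know of concern the existence of the pinned and moving phases \cite{DDS,BT}, or the exponent $1/2$ in periodic media \cite{DY}, without thermal noise.

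Much is known about a single slow passage through a fold. The delay $v^{2/3}$ is classical \cite{JGRM}, and so is the advance $(T\log(T/v))^{2/3}$ in the activated regime \cite{K}. Berglund and Gentz \cite{BG} proved pathwise estimates which give the order of magnitude of the random hysteresis area in each regime, and our localization lemmas are in their spirit. The Riccati diffusion \eqref{eq:Ric} below was studied in \cite{HB}. Its link with $\Lambda$ is the Riccati transform of \cite{RRV}, which we run towards the boundary instead of away from it.

For low-temperature McKean--Vlasov processes, the coupling with a process whose law is prescribed is used in \cite{CDMTT} under a contraction condition. Here there is no contraction, and we rely on Middleton's no-passing rule \cite{M92a} instead.

\paragraph{Organization of the paper} Section~\ref{sec:example} treats Fisher's own example. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:appli} checks the assumptions for two families of models.

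\subsection{First example and discussion}\label{sec:example}

Take $\varphi(x)=H\sin(x+\Theta)$, where $H>1$ is fixed and $\Theta$ is uniform on $[0,2\pi)$. There is one gap per period, and $a=\sqrt{H^2-1}/2$. Therefore $\Psi(v,T)$ is a negative multiple of $v^{2/3}\,\E\,\TW_\beta$, with $\beta=2v/(aT)$. By the second point of Theorem~\ref{thm:rounding}, there is a unique $\beta_*>0$ such that $\E\,\TW_{\beta_*}=0$, and
\[
V(F_c,T)\ \underset{T\to0}\sim\ \frac{\beta_*}{4}\sqrt{H^2-1}\ T\,.
\]
In other words, at the threshold the medium selects the speed at which the thermal advance of the jumps cancels their delay on average. There is no logarithmic correction.

Let us state the limits of these results. They concern the mean-field equation only, and they do not settle the rounding problem in finite dimension. Condition \textbf{(A)} also excludes unbounded forces, forces with cusps, and folds which are arbitrarily close to degenerate. In particular, $H$ may be random in the example above, but it has to stay away from the marginal value $1$.

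\section{Proofs}\label{sec:proofs}

We prove Proposition~\ref{prop:V} in Sections~\ref{sec:coupling} and \ref{sec:velocity}, and we study the Riccati diffusion in Section~\ref{sec:riccati}. The dragged particle is localized in Section~\ref{sec:lownoise} and its lag is computed in Section~\ref{sec:lag}. The theorems are proved in Section~\ref{sec:final}. The letters $c$ and $C$ denote positive constants which depend only on $A$ and $c_0$ and may change from line to line.

\subsection{Parallel coupling}\label{sec:coupling}

All processes are built from the same $\varphi$ and the same $N$. Their differences are thus $\mathcal C^1$ in time.

\begin{lem}\label{lem:coupling}
Assume \textbf{\upshape(A1)}. Let $Y$ and $Y'$ be dragged by $w$ and $w'$ on $[s,\infty)$.
\begin{enumerate}
\item If $w\leqslant w'$, then $Y\leqslant Y'$ on the event $\{Y_s\leqslant Y'_s\}$.
\item If $w=w'$, then $|Y_t-Y'_t|\leqslant|Y_s-Y'_s|+2A$ for $t\geqslant s$.
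\item Let $X$ solve \eqref{eq:MV}, and suppose that $s=0$, $Y_0=X_0$ and $w$ is deterministic. If $w_t\geqslant F+\E Y_t$ for all $t\geqslant0$, then $X\leqslant Y$ almost surely. The same holds with both inequalities reversed.
\end{enumerate}
\end{lem}

\begin{proof}
The first point is the comparison principle for the ordinary differential equation solved by $Y-N$. For the second, $\Delta=Y-Y'$ satisfies $|\dot\Delta+\Delta|\leqslant2A$. For the third, $\Delta=X-Y$ satisfies $\dot\Delta\leqslant\E\Delta+(1+A)|\Delta|$. Hence $\E(\Delta_t)_+\leqslant(2+A)\int_0^t\E(\Delta_r)_+\dd r$, and Gr\"onwall's lemma applies.
\end{proof}

\subsection{Existence of the velocity}\label{sec:velocity}

\begin{proof}[Proof of Proposition~\ref{prop:V}]
Let $O_t=\int_{-\infty}^te^{-(t-s)}\dd N_s$. For $v,m\in\R$, the process $\bar Y_t=vt+m-v+O_t$ solves \eqref{eq:drag} with $w_t=vt+m$ and $\varphi=0$. With the true $\varphi$, the processes $\bar Y-A$ and $\bar Y+A$ are a subsolution and a supersolution. The solution started at time $s$ from $\bar Y_s-A$ thus stays between them, and it increases as $s$ decreases. Its limit $Y^{v,m}$ as $s\to-\infty$ is dragged by $vt+m$ on $\R$, and
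\begin{equation}\label{eq:apriori}
|Y^{v,m}_t-(vt+m-v+O_t)|\leqslant A\,.
\end{equation}
The variable $Y^{v,m}_t-vt-m$ is a fixed function of $\varphi(vt+m+\cdot)$ and $N_{t+\cdot}-N_t$, so its law depends on neither $t$ nor $m$. We take $Y=Y^{v,0}$. Then $\E Y^{v,m}_t=vt+m-\cF(v,T)$, which means that $Y^{v,m}$ solves \eqref{eq:MV} with $F=\cF(v,T)$. The bound $|\cF(v,T)-v|\leqslant A$ follows from \eqref{eq:apriori}.

Let $v<v'$. At negative times, both the drag and the starting points in this construction are larger for $v$ than for $v'$. So $Y^{v,0}_0\geqslant Y^{v',0}_0$, and $\cF(v,T)\leqslant\cF(v',T)$. In case of equality, the two processes would solve \eqref{eq:MV} with the same force and the same initial value. This is impossible, since their means have different speeds.

Now let $X$ solve \eqref{eq:MV} with $F<\cF(v,T)$, and let $Z$ be dragged by $vt+m$ from $Z_0=X_0$. By the first two points of Lemma~\ref{lem:coupling}, for $t\geqslant0$,
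\[
\E Z_t\leqslant vt+m-\cF(v,T)+\E\Big[\big(X_0-Y_0^{v,m}+2A\big)\ind_{X_0>Y_0^{v,m}}\Big]\,.
\]
By \eqref{eq:apriori}, the last term vanishes as $m\to+\infty$. For large $m$ we get $F+\E Z_t\leqslant vt+m$ for all $t$, and the third point gives $\limsup\E X_t/t\leqslant v$. If $F>\cF(v,T)$, the same argument with $m\to-\infty$ gives $\liminf\E X_t/t\geqslant v$. The conclusion follows because $\cF$ is strictly increasing.
\end{proof}

\subsection{The Riccati diffusion}\label{sec:riccati}

We use the following consequence of the Gumbel limit theorem of Allez and Dumaz \cite{AD}:
\begin{equation}\label{eq:AD}
\Big(\frac{\beta}{\log(1/\beta)}\Big)^{2/3}\TW_\beta\ \underset{\beta\to0}\longrightarrow\ (3/2)^{2/3}\qquad\text{in probability.}
\end{equation}
It enters the proof of Theorem~\ref{thm:rounding} only.

\begin{lem}\label{lem:Lambda}
\begin{enumerate}
\item If $v\leqslant1/2$ and $\lambda^3:=v+\theta\log(1/v)\leqslant1$, then $\|\Lambda(v,\theta)\|_{L^2}\leqslant C\lambda^2$.
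\item The function $\cE(\cdot,1)$ is finite, concave and non-decreasing. Moreover $\cE(u,1)\sim\alpha u^{2/3}$ as $u\to\infty$, and $\cE(u,1)\sim-(\frac34\log(1/u))^{2/3}$ as $u\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:scaling}, the first point amounts to $\|\Lambda(u,\sigma^2/2)\|_{L^2}\leqslant C$ for $v\leqslant u\leqslant1$ and $\sigma^2\leqslant2/\log(1/v)$. A fixed test function bounds $\Lambda$ from above by a Gaussian variable with bounded mean and variance.

For the lower bound, let $\xi_n=\sup_{[n,n+1]}|b-b_n|$. Integrating by parts and using $f(n+1)^2\leqslant\int_n^{n+1}(f^2+2|ff'|)$, we get
\[
\sigma\Big|\int_n^{n+1}f^2\dd b\Big|\leqslant\sigma\xi_n\int_n^{n+1}\big(f^2+4|ff'|\big)\leqslant\int_n^{n+1}\big(f'^2+(1+5\sigma^2\xi_n^2)f^2\big)\,.
\]
Therefore $\Lambda\geqslant-1-\sup_{n\geqslant0}(5\sigma^2\xi_n^2-un)$. Since $\PP(\xi_n^2>y)\leqslant2e^{-y/2}$, this supremum exceeds $x$ with probability at most
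\[
\sum_{n\geqslant0}2v^{(x+un)/20}\leqslant Cv^{x/20-1}\,.
\]
For $x\geqslant40$ this is at most $C2^{-x/40}$, which proves the first point. By scaling, $\cE$ is then finite everywhere.

As an infimum of non-decreasing affine functions of $u$, $\Lambda$ is concave and non-decreasing in $u$. It is also concave in the noise amplitude $\sigma\in\R$, so $\cE(1,\cdot)$ is continuous at $0$. Hence $\cE(u,1)=u^{2/3}\cE(1,1/u)\sim\alpha u^{2/3}$ at infinity.

Finally, $\Lambda(u,1)$ has the law of $-u^{2/3}\TW_{2u}$, and also that of $u^{-2/3}\Lambda(u^2,u)$. As $u\to0$, the first description and \eqref{eq:AD} show that $\Lambda(u,1)/(\log(1/u))^{2/3}$ tends to $-(3/4)^{2/3}$ in probability. The second description and the first point show that it is bounded in $L^2$. So its mean converges too.
\end{proof}

Given $a,v>0$, $\omega\in\R$ and an integer $n$, consider the solution of
\begin{equation}\label{eq:Ric}
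\dd R_t=(vt-\omega+aR_t^2)\,\dd t+\dd N_t
\end{equation}
which starts from $-\infty$ at time $-n$. More precisely, $R=-\psi'/(a\psi)$, where $\psi$ solves $-\psi''=a(vt-\omega+N')\psi$ with $\psi(-n)=0$ and $\psi'(-n)=1$. It explodes to $+\infty$ at the next zero $\zeta_n$ of $\psi$.

\begin{lem}\label{lem:Ric}
The times $\zeta_n$ decrease to a limit $\zeta$, and $v\zeta-\omega$ has the law of $a^{-1/3}\Lambda(v,aT)$.
\end{lem}

\begin{proof}
Sturm's oscillation theorem holds for this equation, see \cite[Section 3]{RRV}. It says that, for $t>-n$, we have $\zeta_n\geqslant t$ if and only if the form
\[
Q(f)=\int f'^2\,\dd s-a\int(vs-\omega)f^2\,\dd s-a\int f^2\,\dd N
\]
is non-negative on $\mathcal C_c^\infty(-n,t)$. So $\zeta_n$ is non-increasing in $n$, and $\zeta\geqslant t$ if and only if $Q\geqslant0$ on $\mathcal C_c^\infty(-\infty,t)$. The change of variable $x=t-s$ then gives
\[
\PP(\zeta\geqslant t)=\PP\big(\Lambda(av,a^2T)\geqslant a(vt-\omega)\big)\,,
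\]
and we conclude with \eqref{eq:scaling}.
\end{proof}

\subsection{Low noise estimates}\label{sec:lownoise}

From now on \textbf{(A)} holds. We set
\[
h=\ep^{3/2}\,,\qquad\text{so that}\qquad v+T\log(1/v)=h^2\,,\qquad \ep^{9/4}=h^{3/2}\,,
\]
and we assume that $h$ is small enough, depending on $A$ and $c_0$. We write $Y(w)=Y_{w/v}$. We start with the shape of $S$. Let
\[
p(w)=P'(S(w))\,,\qquad q(w)=\min\Big(1,\ \inf_{w_j\geqslant w}\sqrt{w_j-w}\Big)\,.
\]

\begin{lem}\label{lem:geom}
We have $|S(w)-w|\leqslant A$, $a_j,J_j\in[c,C]$, and $|w_i-w_j|\geqslant c$ for $i\neq j$. Away from the $w_j$'s, $S$ is $\mathcal C^1$, $S'=1/p$ and $p\geqslant cq$. For $0<s\leqslant c$,
\begin{equation}\label{eq:nearfold}
c\sqrt s\leqslant y_j-S(w_j-s)\leqslant C\sqrt s\,,\qquad 0\leqslant S(w_j+s)-z_j\leqslant Cs\,.
\end{equation}
\end{lem}

\begin{proof}
The upper bounds on $|S(w)-w|$, $a_j$ and $J_j$ follow from \textbf{(A1)}. We have $P'(y_j)=0$, and \textbf{(A2)} gives $a_j\geqslant c_0$ and $P'(z_j)\geqslant c_0$. From $0=P(z_j)-P(y_j)\leqslant-a_jJ_j^2+AJ_j^3$ we get $J_j\geqslant c$. Since $P'\geqslant c_0/2$ on $[z_j,z_j+c_0/(2A)]$, the $w_j$'s are separated.

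Let $x=S(w)$, where $w$ is not one of the $w_j$'s. Any $y_j<x$ is at distance at least $J_j$ from $x$. Any $y_j>x$ satisfies $w_j-w\leqslant A(y_j-x)^2$. Thus \textbf{(A3)} gives $p\geqslant cq$, and $S$ is a local inverse of $P$. The same inequality is the lower bound in \eqref{eq:nearfold}, and the upper bounds follow by integrating $S'\leqslant C/q$.
\end{proof}

The noise is controlled by a single event, which is independent of $\varphi$:
\[
G=\Big\{|N_t-N_s|\leqslant Kh\big(1+\sqrt{t-s}\big)\big(1+v|s|+v|t|\big)^{1/4}\ \text{ for all }s\leqslant t\Big\}\,.
\]

\begin{lem}\label{lem:G}
There is a universal $K$ such that $\PP(G^c)\leqslant Cv^2$.
\end{lem}

\begin{proof}
For integers $m\leqslant n$, $s\in[m,m+1]$ and $t\in[n,n+1]$, bound $|N_t-N_s|$ by $2\sup_{[m,n+1]}|N-N_m|$. By the reflection principle and $h^2\geqslant T\log(1/v)$, the inequality in $G$ fails for some such $s,t$ with probability at most
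\[
2v^{cK^2(1+v|m|+v|n|)^{1/2}}\,.
\]
For large $K$, the sum over $m$ and $n$ is at most $Cv^{cK^2/2-2}$.
\end{proof}

On $G$, in the time range $|vt|\leqslant2A+4$, we have
\begin{equation}\label{eq:mod}
|N_t-N_s|\leqslant\kappa\big(1+\sqrt{t-s}\big)
\end{equation}
with $\kappa=Ch$. In this range we also have $|O_t|\leqslant Ch$, because $O_t=\int_{-\infty}^te^{-(t-s)}(N_t-N_s)\dd s$. Hence, by \eqref{eq:apriori},
\begin{equation}\label{eq:rough}
|Y(w)-w|\leqslant A+1\qquad\text{for }|w|\leqslant2A+4\,.
\end{equation}
All our pathwise estimates come from the next deterministic lemma.

\begin{lem}\label{lem:fence}
Let $\dd Z_t=g_t\dd t\pm\dd N_t$ on an interval $[s_0,s_1]$ where \eqref{eq:mod} holds for some $\kappa$. Let $\mu>0$, $\rho=\kappa+\kappa^2/(2\mu)$ and $(Z_{s_0})_++\rho<\ell\leqslant\infty$. If $g_t\leqslant-\mu$ whenever $0\leqslant Z_t\leqslant\ell$, then
\[
Z_t\leqslant\big(Z_{s_0}-\mu(t-s_0)/2\big)_++\rho\qquad\text{for all }t\in[s_0,s_1]\,.
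\]
\end{lem}

\begin{proof}
Suppose that $Z_t>0$ and that $Z$ has not exceeded $\ell$ before time $t$. Let $s$ be the last zero of $Z$ before $t$, or $s=s_0$ if there is none. Then
\[
Z_t\leqslant Z_s-\mu(t-s)+\kappa\big(1+\sqrt{t-s}\big)\leqslant Z_s-\mu(t-s)/2+\rho\,.
\]
This gives the bound, and it shows that $\ell$ is never reached.
\end{proof}

With $\kappa=Ch$ and $\mu\geqslant ch$, we have $\rho\leqslant Ch$. In particular we get the following \emph{doubling property}. Let $r\geqslant\sqrt h$, and suppose that a process $x$ with noise $N$ has drift at least $cr^2$ whenever $x\in[r/2,3r]$. If $x\geqslant r$ at some time, then $x\geqslant2r$ a time $C/r$ later. Indeed, it suffices to take $Z=3r-x$ and $\ell=5r/2$.

\begin{lem}\label{lem:loc}
There are constants $C_1,C_2$ such that, on $G$, for all $w\in[-1,2]$:
\begin{enumerate}
\item $Y(w)\geqslant S(w-C_1h)-C_1h$.
\item If $q(w)^2\geqslant C_2h$, then $Y(w')\leqslant S(w)+C_2h/q(w)$ for all $w'\in[w-1,w]$.
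\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu=C_1h/2$ and $x_1=S(w-2\mu)$. While $vt\in[w-\mu,w]$, the drift of $Y$ is at least $\mu$ on $(-\infty,x_1]$. Apply Lemma~\ref{lem:fence} to $Z=x_1-Y$ with $\ell=\infty$. By \eqref{eq:rough}, $Z$ starts below $2A+1$. The interval has length $\mu/v$, and $\mu^2/(2v)\geqslant C_1^2/8$. For $C_1$ large, we thus get $Z\leqslant\rho\leqslant C_1h$ at its end.

For the second point, let $r=C'h/p(w)$ with $C'$ large. If $C_2$ is large in terms of $C'$, then $2Ar\leqslant p(w)/2$, so $P'\geqslant p(w)/2$ on $[S(w),S(w)+2r]$. While $vt\leqslant w$, the drift of $Y$ is then at most $-C'h/2$ on $[S(w)+r,S(w)+2r]$. By \eqref{eq:rough}, $Y\leqslant S(w)$ when $vt=w-2A-1$. Apply Lemma~\ref{lem:fence} from that time to $Z=Y-S(w)-r$, with $\ell=r$. Since $p\leqslant1+A$, we do have $\rho<r$ for $C'$ large. This gives $Y\leqslant S(w)+2r$ until $vt=w$.
\end{proof}

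Let $\delta=Lh$, where $L>\max(C_1,C_2)$ is a constant. We say that $w$ is \emph{regular} if $|w-w_j|\geqslant\delta$ for all $j$. Lemma~\ref{lem:loc} and the bound $S'\leqslant C/q$ give, on $G$,
\begin{equation}\label{eq:branch}
|Y(w)-S(w)|\leqslant Ch/q(w)\qquad\text{for all regular }w\in[-1,2]\,,
\end{equation}
where $C$ does not depend on $L$. If $w_j-w\in[\delta,2\delta]$, the right-hand side is at most $C\sqrt\delta/L$, whereas $y_j-S(w)\geqslant c\sqrt\delta$. We can therefore fix $L$ so that, on $G$ and for $w_j\in[0,1]$,
\begin{equation}\label{eq:before}
Y(w)\leqslant y_j\qquad\text{for }w\in[w_j-2\delta,w_j-\delta]\,.
\end{equation}

\subsection{The lag on the branches and at the folds}\label{sec:lag}

In this section $\varphi$ is fixed, and $\E^\varphi$ is the expectation with respect to the noise. Let $\mathcal R$ be the set of regular points of $[0,1]$. It is a union of at most $C$ intervals.

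\begin{lem}\label{lem:branch}
$\E^\varphi\big[\ind_G\big|\int_{\mathcal R}(Y(w)-S(w))\dd w\big|\big]\leqslant Ch^{3/2}$.
\end{lem}

\begin{proof}
On each interval of $\mathcal R$, let $Z_t=Y_t-S(vt)$ and $p=p(vt)$. By Taylor's formula,
\[
\dd Z_t=\big(-pZ_t+O(Z_t^2)-v/p\big)\dd t+\dd N_t\,.
\]
Multiply by $v/p$, and integrate the term $(v/p)\,\dd Z_t$ by parts. We have $|\frac{\dd}{\dd w}(1/p)|\leqslant C/q^3$, and $q^2\geqslant\delta$ on $\mathcal R$. With \eqref{eq:branch} we obtain, on $G$,
\[
\Big|\int_{\mathcal R}(Y-S)\dd w\Big|\leqslant C\Big(\frac{vh}\delta+\int_{\mathcal R}\Big(\frac{vh}{q^4}+\frac{h^2}{q^3}+\frac v{q^2}\Big)\dd w\Big)+\Big|v\int_{vt\in\mathcal R}\frac{\dd N_t}{p}\Big|\,.
\]
Now $v\leqslant h^2$, $\int_{\mathcal R}q^{-4}\leqslant C/h$ and $\int_{\mathcal R}q^{-2}\leqslant\int_{\mathcal R}q^{-3}\leqslant C/\sqrt h$. So the first term is at most $Ch^{3/2}$. The Wiener integral has variance $2Tv\int_{\mathcal R}p^{-2}\dd w\leqslant Ch^{7/2}$.
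\end{proof}

\begin{lem}\label{lem:fold}
If $w_j\in[\delta,1-\delta]$, then
\[
\Big|\E^\varphi\Big[\ind_G\int_{w_j-\delta}^{w_j+\delta}(S(w)-Y(w))\dd w\Big]-J_ja_j^{-1/3}\cE(v,a_jT)\Big|\leqslant Ch^{3/2}\,.
\]
\end{lem}

\begin{proof}
Write $J=J_j$, $a=a_j$, $x_t=Y_t-y_j$ and $t_i=(w_j+i\delta)/v$. We work on $G$. By \eqref{eq:before}, $x\leqslant0$ on $[t_{-2},t_{-1}]$. By Lemma~\ref{lem:loc} and \eqref{eq:nearfold},
\[
-C_3\sqrt\delta\leqslant x\leqslant J+C\delta\quad\text{on }[t_{-2},t_1]\,,\qquad x_{t_1}\geqslant J-C_1h\,,
\]
for some constant $C_3$. Let $r_0=L'\sqrt\delta$, where $L'\geqslant C_3$ is a large constant, and let
\[
\tau=\inf\{t\geqslant t_{-1}:\ x_t=r_0\}\,.
\]
Then $\tau<t_1$, and $|x|\leqslant r_0$ on $[t_{-2},\tau]$.

\medskip\noindent\textbf{Step 1: the jump is fast.} Let $r\in[r_0,J/6]$. After time $t_{-1}$, \textbf{(A2)} shows that the drift of $x$ on $[r/2,3r]$ is at least $cr^2-\delta$. This is at least $cr^2/2$ if $L'$ is large. We iterate the doubling property from $r=r_0$ and sum the times. Then $x$ exceeds $J/6$ within a time $C/\sqrt\delta$ after $\tau$.

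On $[J/12,J-\sqrt\delta]$, the drift is at least $c\sqrt\delta$. Apply Lemma~\ref{lem:fence} to $Z=J-\sqrt\delta-x$, with $\ell=11J/12-\sqrt\delta$. After a further time $C/\sqrt\delta$, $x$ stays above $J-2\sqrt\delta$ until $t_1$.

Thus $x_t=J\ind_{t>\tau}+O(\sqrt\delta)$ on $[t_{-1},t_1]$, except during a time at most $C/\sqrt\delta$, in which $x$ is bounded. By \eqref{eq:nearfold}, $S(w)-y_j=J\ind_{w>w_j}+O(\sqrt\delta)$ in the same window. Since $\delta^{3/2}+v/\sqrt\delta\leqslant Ch^{3/2}$,
\begin{equation}\label{eq:area}
\int_{w_j-\delta}^{w_j+\delta}(S-Y)\dd w=J(v\tau-w_j)+O(h^{3/2})\,.
\end{equation}

\medskip\noindent\textbf{Step 2: two Riccati diffusions.} Set $\eta=Ar_0^3$, which is of order $h^{3/2}$. On $[t_{-2},\tau]$,
\[
\dd x_t=(vt-w_j+ax_t^2+\gamma_t)\,\dd t+\dd N_t\,,\qquad|\gamma_t|\leqslant\eta\,.
\]
Let $R^\pm$ solve \eqref{eq:Ric} with $\omega=w_j\mp2\eta$, starting at a time $-n<t_{-2}$. Denote their explosion times by $\zeta_n^\pm$. We claim that
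\begin{equation}\label{eq:Rneg}
R^-\leqslant0\quad\text{until time }t_{-1}\,.
\end{equation}
For $k\geqslant0$, let $s_k=2^k\delta$, $b_k=\sqrt{s_k/(4a)}$ and $I_k=\{t:\ s_k\leqslant w_j-vt\leqslant s_{k+1}\}$. During $I_k$, the drift of $R^-$ on $[-b_{k+1},-b_k]$ is at most $-s_k/2$. Moreover \eqref{eq:mod} holds on $I_k$ with $\kappa=Ch(1+s_k)^{1/4}$. As $s_k\geqslant h$, the corresponding $\rho$ satisfies
\[
\rho=\kappa+\kappa^2/s_k\leqslant C\sqrt{hs_k}<b_{k+1}-b_k\,.
\]
By Lemma~\ref{lem:fence}, if $R^-\leqslant-b_{k+1}$ at some time in $I_k$, then $R^-\leqslant-b_k$ for the rest of $I_k$. Since $R^-$ starts from $-\infty$, a downward induction on $k$ proves \eqref{eq:Rneg}.

\medskip\noindent\textbf{Step 3: the processes become ordered.} Let $(U,U')$ be either $(R^+,x)$ or $(x,R^-)$, and let $\Delta=U-U'$. From time $t_{-2}$ until $\tau$ or an explosion,
\[
\dot\Delta\geqslant a(U+U')\Delta+\eta\,.
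\]
In both cases $U'\leqslant0$ on $[t_{-2},t_{-1}]$. So on this interval, as long as $\Delta<0$, we have $U+U'\leqslant\Delta$, and thus $\dot\Delta\geqslant a\Delta^2+\eta$. Whatever its initial value, $\Delta$ is then non-negative after a time $\pi/(2\sqrt{a\eta})\leqslant Ch^{-3/4}$. This is less than $t_{-1}-t_{-2}=\delta/v\geqslant L/h$. Afterwards $\Delta$ stays non-negative, because $\dot\Delta>0$ when $\Delta=0$.

It follows that $R^-\leqslant x$ on $[t_{-1},\tau]$, so $\zeta_n^-\geqslant\tau$. Likewise, either $\zeta_n^+\leqslant\tau$ or $R^+_\tau\geqslant r_0$. In the second case, the doubling property applies to $R^+$ for every $r\geqslant r_0$, since its drift on $[r/2,3r]$ is at least $ar^2/4-\delta$. So $R^+$ explodes before $\tau+C/\sqrt\delta$.

Let $n\to\infty$, and set $D^\pm=v\zeta^\pm-(w_j\mp2\eta)$. We have shown that, on $G$,
\[
D^+-Ch^{3/2}\leqslant v\tau-w_j\leqslant D^-+Ch^{3/2}\,.
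\]
By Lemma~\ref{lem:Ric}, both $D^\pm$ have the law of $a^{-1/3}\Lambda(v,aT)$. By Lemmas~\ref{lem:Lambda} and \ref{lem:G} and the Cauchy--Schwarz inequality, $\E^\varphi[|D^\pm|\ind_{G^c}]\leqslant Cv$. Taking expectations in \eqref{eq:area} ends the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:rounding}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By stationarity, $\E[w-Y(w)]=\cF(v,T)$ and $\E[w-S(w)]=F_c$ for all $w$. Hence
\[
\cF(v,T)-F_c=\E\int_0^1\big(S(w)-Y(w)\big)\dd w\,.
\]
By \eqref{eq:apriori} and Lemma~\ref{lem:G}, the event $G^c$ contributes $O(v)$. On $G$, we split $[0,1]$ into $\mathcal R$ and its intersections with the windows $(w_j-\delta,w_j+\delta)$. There are at most $C$ such windows. Lemma~\ref{lem:branch} applies to $\mathcal R$, and Lemma~\ref{lem:fold} applies to the windows with $w_j\in[\delta,1-\delta]$.

The remaining windows have $w_j$ within $\delta$ of $0$ or $1$. The $w_j$'s form a stationary point process of intensity at most $C$, so the expected number of these windows is $O(\delta)$. Each contributes $O(\delta)$ to the integral, by \eqref{eq:rough}. Each contributes $O(\ep^2)$ to the sum defining $\Psi$, by Lemma~\ref{lem:Lambda}. Altogether,
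\[
\cF(v,T)-F_c=\Psi(v,T)+O\big(h^{3/2}+v+\delta^2+\delta\ep^2\big)=\Psi(v,T)+O(\ep^{9/4})\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Recall that $\cF(v,T)<F$ implies $V(F,T)\geqslant v$, and that $\cF(v,T)>F$ implies $V(F,T)\leqslant v$. Under strong pinning, $\Gamma_\pm\in(0,\infty)$.

At $T=0$, Theorem~\ref{thm:main} reads $\cF(v,0)=F_c+\alpha\Gamma_-v^{2/3}+O(v^{3/4})$. This gives the first point.

Next, $\cE(u,a)=a^{2/3}\cE(u/a,1)$, and the $a_j$'s lie in $[c,C]$. By Lemma~\ref{lem:Lambda}, $\Psi(\cdot,1)$ is therefore concave and non-decreasing, with
\begin{equation}\label{eq:Psi}
\Psi(u,1)\underset{u\to\infty}\sim\alpha\Gamma_-u^{2/3}\,,\qquad\Psi(u,1)\underset{u\to0}\sim-\Gamma_+\big(\tfrac34\log(1/u)\big)^{2/3}\,.
\end{equation}
So it is continuous, strictly increasing and onto $\R$. By \eqref{eq:scaling}, $\Psi(v,T)=T^{2/3}\Psi(v/T,1)$. For fixed $u>0$, Theorem~\ref{thm:main} then gives
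\[
\cF(uT,T)=F_c+T^{2/3}\Psi(u,1)+O\big((T\log(1/T))^{3/4}\big)\,.
\]
Taking $u$ on either side of $\cB(\lambda)$ proves the second point.

For the third point, let $g=F_c-F$, fix $k>0$ and take $v=T\exp(-kg^{3/2}/T)$. Then $v/T\to0$, and \eqref{eq:Psi} gives $\Psi(v,T)\sim-\Gamma_+(3k/4)^{2/3}g$. Since $T\leqslant g^{3/2}$ eventually,
\[
\ep^3=v+T\log(1/T)+kg^{3/2}=O\big(g^{3/2}\log(1/g)\big)\,,
\]
and thus $\ep^{9/4}=o(g)$. Eventually, then, $V(F,T)\geqslant v$ if $k>\frac43\Gamma_+^{-3/2}$, and $V(F,T)\leqslant v$ if $k<\frac43\Gamma_+^{-3/2}$.
\end{proof}

\section{Application to particular models}\label{sec:appli}

\subsection{Charge-density waves}

Let $\varphi(x)=H\sin(x+\Theta)$, where $\Theta$ is uniform on $[0,2\pi)$ and independent of $H$. This is the model of \cite{F83,F85}.

\begin{prop}
Suppose that the law of $H$ has compact support in $[0,\infty)\setminus\{1\}$. Then \textbf{\upshape(A)} holds, and the pinning is strong if and only if $\PP(H>1)>0$. For $H>1$ we have $a=\sqrt{H^2-1}/2$, and $J$ is the first positive root of $J-\sin J=\sqrt{H^2-1}\,(1-\cos J)$. Moreover $\langle g\rangle=\E[g\ind_{H>1}]/(2\pi)$.
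\end{prop}

\begin{proof}
If $H<1$, then $P'\geqslant1-H$ and there is no gap. If $H>1$, then $P$ has one local maximum $y$ per period, and the corresponding values increase by $2\pi$ at each period. So each of them opens a gap. At such a point $\cos(y+\Theta)=-1/H$, hence
\[
P(y)-P(y+s)=\sqrt{H^2-1}\,(1-\cos s)-(s-\sin s)\,.
\]
This gives $a$ and $J$. The point $y+J$ lies strictly between the next local minimum and the next local maximum, so $P'(y+J)>0$. Thus \textbf{(A2)} and \textbf{(A3)} hold for each $H$, with a constant which is locally uniform in $H\neq1$.
\end{proof}

\subsection{Isolated defects}

Periodicity plays no role in the proofs. Let $\varphi(x)=\sum_ig_i(x-x_i)$, where $(x_i,g_i)$ is a stationary marked point process. This is a mean-field version of the strong pinning theory of \cite{LO}.

\begin{prop}
Suppose that the $g_i$'s belong to a finite family of $\mathcal C^3$ functions supported in $[-1,1]$, with $\mathcal C^3$ norms at most $A$. Suppose that, for each $g$ in this family, the critical points of $x+g(x)$ are non-degenerate and have distinct values. If $|x_i-x_k|\geqslant2A+3$ for $i\neq k$, then \textbf{\upshape(A)} holds.
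\end{prop}

\begin{proof}
A gap starts in the support of a defect and has length at most $2A$. So it ends before the next support, and each defect can be considered alone. A critical point where $P=M$ is a non-degenerate local maximum, hence one of the $y_j$'s. A point $z_j$ is not critical, because $P(z_j)=P(y_j)$. Conditions \textbf{(A2)} and \textbf{(A3)} follow by compactness, with a uniform constant since the family is finite.
\end{proof}

The pinning is strong as soon as $\min g_i'<-1$ for some defect, with positive probability. Theorem~\ref{thm:rounding} then applies.

\end{document}
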